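\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Configurational Entropy of Short-Range Glassy Systems from
Patches of Inherent Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The free energy of a Stillinger--Weber valley can be read from the frequency
with which quenches end in it, but this takes a number of quenches
exponential in the volume $N=L^d$. We remove this obstacle for finite-range
lattice models, at any temperature. We prove that inherent structures obey an
area law, up to a logarithm, however far the avalanches of the steepest
descent travel. The free energy of an equilibrium valley, and the
configurational entropy at that free energy, then follow from the statistics
of patches of side $\ell$. The error per site is $O(\log\ell/\ell)$ and the
number of quenches does not depend on $N$. For discrete couplings one quench
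of a large sample is enough. The whole rising branch of the curve $s_c(f,T)$
is obtained, with vanishing error, in time $\exp O(L^{d-1}\log L)$. Under the
exponential time hypothesis this exponent is optimal up to the logarithm.
The results cover the Edwards--Anderson spin glass in every dimension
$d\ge2$.}

\PACS{{64.70.Pf}{Glass transitions} \and
{75.10.Nr}{Spin-glass and other random models}}

\maketitle

\section{Introduction}
\label{sec:intro}
\noindent
A glass has exponentially many local energy minima, and since the work of
Goldstein \cite{Gold} its slow relaxation has been pictured as a motion among
the valleys that surround them. Stillinger and Weber \cite{SW} made the
picture operational by assigning each configuration to the minimum, or
inherent structure (IS), reached from it by steepest descent. The growth rate
of the number of valleys is the configurational entropy, or complexity
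\cite{BOS}.

Coluzzi, Crisanti, Marinari, Ritort and Rocco \cite{FEIS} argued that valleys
should be counted according to their free energy $f$. Their free-energy
inherent structures (FEIS) method obtains $f$ from the fraction of quenches
that end in a given IS, and so gives the complexity $s_c(f,T)$ with no model
for the interior of a valley. The price is that each relevant IS must be
found several times. They studied mean-field models with up to $64$ spins,
identified the size as the practical limit of the method, and pointed to
short-range systems as a natural next application.

Later work has followed three lines. The first integrates the volume or the
free energy of one valley by a random walk confined to it \cite{XFL,VF,CM}.
This requires the walk to equilibrate inside the valley, and the number of
valleys is then inferred from a fitted distribution. The second counts minima
without weighing their valleys, numerically for the Edwards--Anderson (EA)
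model \cite{SJ} and rigorously, at the annealed level, in mean field
\cite{MW}. The third estimates entropies from the repetition of local patches
or from data compression \cite{VB,KL,MCL,FKL}. Most recently Javerzat, Jung,
Kurchan and Ozawa \cite{JJKO} extracted from patches of IS both the
configurational entropy and the R\'enyi complexities \cite{JBO}, which encode
$s_c(f,T)$ through a Legendre transform \cite{Mon}. For a liquid of $77$
particles they found agreement with direct counting.

The third line is the closest to ours. It rests on the passage from global to
patch quantities, which Kurchan and Levine \cite{KL} single out as a
hypothesis. Patches always bound the entropy from above, but the converse can
fail: the words of a good error-correcting code look random in every small
window. Area laws exclude this for Gibbs states \cite{WVHC} and for fixed
points of rapidly mixing dynamics \cite{BCLMP}. The distribution of IS is not
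known to be of either kind, and a quench may contain avalanches that cross
the whole sample.

In this paper we settle the question for finite-range lattice models with
$N=L^d$ sites. For couplings taken from a finite set our results are the
following.
\begin{itemize}
\item The free energy of each sampled valley, and the complexity at that free
energy, are obtained to any fixed accuracy from a number of quenches
independent of $N$. With a single quench the error vanishes as $N\to\infty$.
\item The whole rising branch of $s_c(f,T)$, including valleys too rare to be
sampled, is obtained with vanishing error in time $\exp O(L^{d-1}\log L)$.
\item The equilibrium point is special. For every index $m\neq1$, computing
the R\'enyi complexity takes time $\exp\Omega(L^{d-1})$ in the worst case,
assuming the exponential time hypothesis. Without any assumption, patch
estimates of it can converge to a wrong value.
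\end{itemize}
We also treat the EA model with Gaussian couplings. Nothing is assumed about
the decay of correlations or the number of pure states. To our knowledge no
earlier method computes these quantities with a proven error at a cost less
than exponential in $N$. All the results are analytical, and no simulation is
reported.

Section \ref{sec:part} shows how a quench splits between regions of the
lattice, and Section \ref{sec:method} builds the method on this property.
Section \ref{sec:models} introduces the models and bounds the number of moves
in a quench. Section \ref{sec:res} gives the resulting costs and the lower
bounds, and Section \ref{sec:con} collects conclusions and limitations.

\section{Partitioning the lattice into regions: the record of a quench}
\label{sec:part}
\noindent
Let $\Lambda$ be a periodic lattice in $d\ge2$ dimensions whose side $L$ is a
power of two. Each site has $q$ states, and ${\cal H}=\sum_X H_X$, where
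$H_X\ge0$ depends on a set $X$ of sites of diameter at most $r$. Two sites
are \emph{neighbors} if they occur in a common term, and no site has more
than $z$ neighbors. Constants written as $C$ or $O(\cdot)$ depend neither on
$L$ nor on the size of the patches.

A \emph{move} changes the state of one site. The allowed changes are the same
at all sites and may be restricted, so that a site can carry several spins. A
move is specified by its site, the present states of that site and of its
neighbors, and the new state. There are thus at most $q^{z+2}$ moves per
site. We give the moves that strictly lower ${\cal H}$ distinct \emph{ranks}
$1,2,\dots$, increasing with the energy released, with ties broken
lexicographically. The steepest descent always makes the available move of
highest rank, and leads from a configuration $\sigma$ to an IS $\tau$. We
call $\nu_i$ the largest number of moves made by site $i$ in any descent, and
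put $\nu=\max_i\nu_i$.

At temperature $T=1/\beta$ the free energy per site $f_\tau$ and the weight
$p_\tau$ of a valley are given by
\begin{equation}
Z_\tau=e^{-\beta Nf_\tau}=\sum_{\sigma\to\tau}e^{-\beta{\cal H}(\sigma)},
\qquad p_\tau=e^{-\beta N(f_\tau-f_{\rm eq})},
\label{weight}
\end{equation}
where $f_{\rm eq}$ is the equilibrium free energy. Thermal averages are
written $\langle\cdot\rangle$. We define the complexity by
\begin{equation}
s_c(f,T)=\frac1N\log\#\{\tau:\ f_\tau\le f\}.
\label{sc}
\end{equation}
This cumulative form needs no binning. To leading order it agrees with the
density used in \cite{FEIS} on the rising branch, which contains the minimum
of the potential $\Phi=f-Ts_c$. The R\'enyi complexities are
\begin{equation}
s_m=\frac{1}{(1-m)N}\log\sum_\tau p_\tau^m,\qquad m\ge0,
\end{equation}
and their limit $s_1=-\langle\log p_\tau\rangle/N$ is the equilibrium
configurational entropy.

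Two relations follow by ordering the valleys according to their weight, as in
\cite{Ari}. For the $j$-th valley $j\le e^{Ns_c(f_\tau,T)}\le1/p_\tau$, so that
\begin{equation}
\sum_\tau e^{-Ns_c(f_\tau,T)}\le1+N\log q\equiv e^{N\zeta},
\label{sumrule}
\end{equation}
with $\zeta=O(\log N/N)$. The left side is the average of
$\exp N[\beta(f_\tau-f_{\rm eq})-s_c(f_\tau,T)]$, and the exponent is
non-negative. Jensen's inequality gives
\begin{equation}
\bigl\langle\,|\beta(f_\tau-f_{\rm eq})-s_c(f_\tau,T)|\,\bigr\rangle\le\zeta .
\label{typical}
\end{equation}
Inserting (\ref{sumrule}) in the sum of $Z_\tau^m$ one also finds
\begin{equation}
0\le\frac1N\log\sum_\tau Z_\tau^m-\max_f\,[s_c(f,T)-m\beta f]\le\zeta .
\label{legendre}
\end{equation}
The curve (\ref{sc}) therefore determines $f_{\rm eq}$ and the $s_m$.

We now ask what a region must know about its surroundings in order to repeat
its part of a quench. Conditioning on the history of a boundary is an old
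idea, found in the crossing sequences of Hennie \cite{Hen} and in the Markov
property of locally interacting trajectories \cite{LRW}. The difficulty here
is that the steepest descent has no local clock, since each step compares all
the sites of the lattice. We shall see that one rank per boundary move can
replace the clock.

For a region $R$, let $\partial R$ be the set of sites, inside or outside
$R$, that have a neighbor on the other side. A move in $R$ is \emph{visible}
if its site belongs to $\partial R$, and \emph{hidden} otherwise. A
\emph{record} $h$ for $R$ gives the initial states on $\partial R$, and
possibly on other sites outside $R$, followed by a list of entries
$(i,a,\lambda)$. Here $i$ is a site outside $R$ or in $R\cap\partial R$, $a$
is a state, and the \emph{threshold} $\lambda$ is a rank.

To \emph{replay} $h$ on a configuration $\sigma_R$ that agrees with the given
initial states, run the steepest descent restricted to $R$ and read the
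entries in order.
\begin{itemize}
\item If $i\notin R$, continue as long as the best available move has rank
above $\lambda$. All these moves must be hidden. Then set $\sigma_i=a$.
\item If $i\in R$, continue up to and including the first visible move. This
move must set $\sigma_i=a$, and the lowest rank used in the stretch must be
$\lambda$.
\end{itemize}
After the last entry the descent runs to its end, and all remaining moves
must be hidden. If every requirement is met we say that $\sigma_R$
\emph{obeys} $h$. For $R=\Lambda$ every configuration obeys the empty record,
and the final state of the replay is its IS.

Split $R$ into $R_1$ and $R_2$. Let $S$ be the set of sites of
$R\setminus\partial R$ that have a neighbor in the other part. A
\emph{refinement} $g$ of $h$ adds initial states on $S$ and inserts new
entries with sites in $S$. If an old entry $(i,a,\lambda)$ is immediately
preceded by new entries with thresholds $\lambda_1,\dots,\lambda_k$, where
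$k\ge0$, we require the following.
\begin{itemize}
\item If $i\notin R$, the entry is unchanged and all $\lambda_j>\lambda$.
\item If $i\in R$, its threshold is replaced by a rank $\lambda'$ such that
$\min(\lambda_1,\dots,\lambda_k,\lambda')=\lambda$.
\end{itemize}
New entries after the last old one are unconstrained. Then $g$ is a record
both for $R_1$ and for $R_2$.

\medskip\noindent
{\bf Splitting property.} {\it A configuration $\sigma_R$ obeys $h$ if and
only if there is a refinement $g$ obeyed by both $\sigma_{R_1}$ and
$\sigma_{R_2}$. This $g$ is unique, and the final states of the two parts
make up the final state of $R$.}
\medskip

To prove it, consider in a given state the sequence of moves that each part
would make with everything else frozen, up to and including its first visible
move. Visibility refers here to the part in question. Hidden moves do not
affect the other part. Until a visible move occurs, the descent in $R$
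therefore merges the two sequences, always taking the higher of the two next
moves. Call the \emph{$\lambda$-prefix} of a sequence its longest initial
segment with all ranks above $\lambda$. Two facts hold.
\begin{itemize}
\item[(a)] The merge reaches a state with no rank above $\lambda$, without a
visible move, if and only if both $\lambda$-prefixes are hidden. It has then
made exactly the moves of these prefixes. Indeed any move of a prefix beats
the first move after the other prefix.
\item[(b)] Let the sequence of $R_1$ end in a visible move and have lowest
rank $\lambda$. This move is the first visible move of the merge if and only
if the $\lambda$-prefix of $R_2$ is hidden. In that case $R_2$ has made
exactly the moves of this prefix, and the lowest rank used is $\lambda$.
Indeed every move of the prefix beats the move of rank $\lambda$, while the
first move after the prefix loses to every move in the sequence of $R_1$. The
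same holds with the parts exchanged.
\end{itemize}
Suppose that $\sigma_R$ obeys $h$. Cut its replay into pieces, after each
move visible for $R_1$ or $R_2$ and after each update outside $R$. For a
piece that ends in a move, write an entry with that move and the lowest rank
of the piece. For a piece that ends in an outside update, keep the old entry.
The result is a refinement $g$. By (b) and (a) respectively, each part does
in every piece just what the entry prescribes. The final piece is covered by
(a) with $\lambda=0$.

Conversely, let both parts obey a refinement $g$. Every change in one part
that matters to the other is listed in $g$. By induction on the entries, (a)
and (b) show that the descent in $R$ reproduces the two replays piece by
piece, with the thresholds of $g$. The conditions that define a refinement
say that these pieces join into a successful replay of $h$. Moreover $g$ is
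the refinement constructed above from that replay, so it is unique. This
completes the proof.

\section{Description of the patch FEIS method}
\label{sec:method}
\noindent
Tile the lattice with cubic patches $B$ of side $\ell$, a power of two, and
volume $v=\ell^d$. Two patches belong to the same \emph{class} if the terms
$H_X$ that meet them are translates of each other. Let $K\le N/v$ be the
number of classes, and $c(B)$ the class of $B$.

Apply the splitting property to $R=\Lambda$ and $R_1=B$. Each configuration
has one record $h_B$, which lists the initial states and the moves on
$\partial B$. The configurations with a given record form a product set, and
the record fixes every term of ${\cal H}$ that couples $B$ to the rest. Given
$h_B$, the inside and the outside are therefore independent under the
Boltzmann measure, and so are their final states.

A threshold costs $\log N$ to specify, which is too much for a patch of fixed
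size. However, the replay in $B$ only compares thresholds with ranks of moves
in $B$. We may thus replace each threshold $\lambda$ by the number of moves
in $B$ of rank at most $\lambda$. Let $\rho_B$ be the resulting \emph{reduced
record}, with sites labeled relative to $B$. Then
\begin{equation}
{\rm Prob}(\tau_B=t\mid h_B,\tau_{\Lambda\setminus B})=Q_{c(B)}(t|\rho_B),
\label{markov}
\end{equation}
where the function $Q$ depends on the patch only through its class.

An entry of a reduced record takes at most
$D=(z+1)vq\,(1+vq^{z+2})$ values. To a reduced record $\rho$ with $n$ entries
assign the weight $\pi(\rho)=q^{-|\partial B|}\,2^{-n-1}D^{-n}$. These
weights sum to at most one. If $n_B$ is the number of moves made on
$\partial B$ during the quench, we set
\begin{align}
\epsilon_\ell&=-\frac1N\sum_B\langle\log\pi(\rho_B)\rangle\nonumber\\
&=\frac1N\sum_B\Bigl[\,|\partial B|\log q+\log2
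+\langle n_B\rangle\log(2D)\Bigr].
\label{eps}
\end{align}
The averages $\langle n_B\rangle$ can be measured during the quenches. Since
$n_B\le\sum_{i\in\partial B}\nu_i$, we have
$\epsilon_\ell=O(\nu\log\ell/\ell)$.

Write ${\sf S}$ for the Shannon entropy. By (\ref{markov}), conditioning
$\tau_B$ on any set of other patches leaves an entropy at least
${\sf S}(\tau_B|\rho_B)$. The mutual information between $\tau_B$ and the
rest of the IS is then at most
\begin{equation}
{\sf S}(\tau_B)-{\sf S}(\tau_B|\rho_B)\le{\sf S}(\rho_B)
\le-\langle\log\pi(\rho_B)\rangle ,
\label{area}
\end{equation}
which is $O(\nu\ell^{d-1}\log\ell)$. This is the area law. The chain rule
over the patches gives
\begin{equation}
\frac1N\sum_B{\sf S}(\tau_B|\rho_B)\le s_1\le\frac1N\sum_B{\sf S}(\tau_B).
\label{bracket}
\end{equation}
Both sides involve one patch at a time, and they differ by at most
$\epsilon_\ell$. They play the role of Birch's bounds for hidden Markov
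chains \cite{Bir}.

We can now weigh individual valleys. Quench $N_{\rm run}$ independent
equilibrium configurations and call the results $\tau^\alpha$. Let
$\hat p_c(t)$ be the frequency of the pattern $t$ among all the patches of
class $c$ in all the runs. Define
\begin{equation}
\begin{gathered}
\hat p(\tau)=\prod_B\hat p_{c(B)}(\tau_B),\qquad
\hat s(\tau)=-\frac1N\log\hat p(\tau),\\
\hat f(\tau)=f_{\rm eq}+T\hat s(\tau).
\end{gathered}
\label{est}
\end{equation}
For $\ell=L$ this is the estimate of \cite{FEIS}. As in that work,
$f_{\rm eq}$ is computed separately, and it is not needed for $\hat s$. The
error is controlled by
\begin{equation}
Y_\alpha=\log\frac{p_{\tau^\alpha}}{\hat p(\tau^\alpha)}
=\beta N\bigl[\hat f(\tau^\alpha)-f_{\tau^\alpha}\bigr],
\end{equation}
whose distribution is the same for all $\alpha$.

We first bound its mean. The mixture
$\bar Q_c(t)=\sum_\rho\pi(\rho)Q_c(t|\rho)$ has total mass at most one.
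Empirical frequencies maximize the likelihood, so
\begin{align*}
-\sum_\alpha\log\hat p(\tau^\alpha)
&\le-\sum_{\alpha,B}\log\bar Q_{c(B)}(\tau^\alpha_B)\\
&\le-\sum_{\alpha,B}\log\bigl[\pi(\rho_B^\alpha)\,
Q_{c(B)}(\tau_B^\alpha|\rho_B^\alpha)\bigr].
\end{align*}
By (\ref{eps}) and (\ref{bracket}) the last expression has average at most
$N_{\rm run}N(\epsilon_\ell+s_1)$. Hence
$\langle Y_\alpha\rangle\le N\epsilon_\ell$.

Next we bound the negative part $Y_\alpha^-=\max(0,-Y_\alpha)$ by the method
of types \cite{CT}. Let $x=N_{\rm run}N/(vK)$ be the mean number of observed
patches per class. A class with $K_c$ patches is described by $q^v$ counts
between $0$ and $N_{\rm run}K_c$. The distribution $\hat p$ therefore belongs
to a fixed set ${\cal U}$ of probability distributions, with
\[
|{\cal U}|\le\prod_c(1+N_{\rm run}K_c)^{q^v}\le(1+x)^{Kq^v}.
\]
For any fixed distribution $u$ one has
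$\langle\max(1,u(\tau)/p_\tau)\rangle\le2$. Summing over $u\in{\cal U}$ and
using the independence of the runs,
\[
\Bigl\langle\exp\sum_\alpha Y_\alpha^-\Bigr\rangle
\le|{\cal U}|\,2^{N_{\rm run}} .
\]
Jensen's inequality gives $\langle Y_\alpha^-\rangle\le N\eta$, where
\begin{equation}
\eta=\frac{q^v}{v}\,\frac{\log(1+x)}{x}+\frac{\log2}{N}.
\label{eta}
\end{equation}
Since $|Y|=Y+2Y^-$, these two bounds and (\ref{typical}) prove the following.

\medskip\noindent
{\bf Result 1.} {\it For every choice of the couplings and every $T>0$, each
sampled valley $\tau=\tau^\alpha$ satisfies}
\begin{align}
\bigl\langle|\hat f(\tau)-f_\tau|\bigr\rangle
&\le T(\epsilon_\ell+2\eta),\label{res1a}\\
\bigl\langle|\hat s(\tau)-s_c(f_\tau,T)|\bigr\rangle
&\le\epsilon_\ell+2\eta+\zeta ,\label{res1b}
\end{align}
{\it and $-\eta\le\langle\hat s\rangle-s_1\le\epsilon_\ell$.}
\medskip

Each quench thus gives a point of the curve $s_c(f,T)$, at the minimum of
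$\Phi$, with no undetermined constant. No IS has to be found twice.

The rest of the curve is made of valleys that are exponentially rare in
equilibrium. We reach them by applying the splitting property recursively.
Counting fixed points by dissection is standard \cite{HK}, and the records
allow us to weigh their valleys as well.

Let $\ell$ be the largest power of two with $\ell^d\le L^{d-1}$. Halve the
lattice along each axis in turn until only patches are left. Given a bound
$\nu\le N$, we keep only records in which no site occurs more than $\nu$
times. Nothing is lost, since the entries in the records of a configuration
are actual moves of its descent.

When a box of largest side $u$ is halved, $|S|\le Cu^{d-1}$. A new entry is
described by its position in the list, its site, its state, its threshold and
the threshold of the next entry. This makes $N^{O(1)}$ possibilities. The
number of refinements of a record is therefore at most
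\begin{equation}
\exp\bigl(C\nu\,u^{d-1}\log L\bigr).
\label{count}
\end{equation}
Call a choice of one refinement at every split a \emph{history} $\gamma$.
There are $O(N/u^d)$ boxes for each $u=L,L/2,\dots,2\ell$, so there are at
most $e^{N\delta}$ histories, with
\begin{equation}
\delta=C\nu\log L/\ell\ \ge\ 1/v .
\end{equation}

By the splitting property each configuration has exactly one history, and the
configurations with a given history form a product over the patches. Assign
each term $H_X$ to the patch that contains its first site, and let
${\cal H}_B$ be the sum of the terms assigned to $B$. It is determined by
$\sigma_B$ and by the record $h$ of $B$. Let $w_B(h,t)$ be the sum of
$e^{-\beta{\cal H}_B}$ over the $\sigma_B$ that obey $h$ and end in $t$. Then,
exactly,
\begin{equation}
Z_\tau=\sum_\gamma\prod_B w_B\bigl(h_B(\gamma),\tau_B\bigr),
\label{exact}
\end{equation}
where $h_B(\gamma)$ is the record that $\gamma$ gives to $B$. We introduce
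Laurent polynomials in a variable $y$ through
\begin{equation}
\begin{aligned}
G_B(h;y)&=\sum_{t:\ w_B(h,t)>0}y^{\lfloor\log w_B(h,t)\rfloor},\\
G_R(h;y)&=\sum_{g\ {\rm refining}\ h}G_{R_1}(g;y)\,G_{R_2}(g;y).
\end{aligned}
\label{rec}
\end{equation}
The coefficient of $y^j$ in $G_\Lambda$ counts the pairs $(\gamma,\tau)$ of
non-zero weight for which $\sum_B\lfloor\log w_B\rfloor=j$. Let
$\exp[N\hat s_c(f)]$ be the sum of the coefficients with $j\ge-\beta Nf$.

If a pair is counted in this sum, then $f_\tau\le f$ by (\ref{exact}), and
each $\tau$ occurs in at most $e^{N\delta}$ pairs. Conversely, if
$f_\tau\le f$, one term of (\ref{exact}) is at least
$e^{-\beta Nf-N\delta}$. Rounding lowers its logarithm by less than
$N/v\le N\delta$, so this pair is counted at $f+2T\delta$.

Finally we evaluate (\ref{rec}) depth first. A patch is treated by
enumeration, in time $\exp O(L^{d-1})$. For energies at most polynomial in
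$N$, the $G_R$ have polynomially many terms. Each level multiplies the time
by twice (\ref{count}), and the sum of $u^{d-1}$ over the levels is
$O(L^{d-1})$. We have proved the following.

\medskip\noindent
{\bf Result 2.} {\it In $\exp O(\nu L^{d-1}\log L)$ operations, and without
any sampling, the recursion (\ref{rec}) gives a function $\hat s_c$ such that
for all $f$
\begin{equation}
\hat s_c(f)-\delta\le s_c(f,T)\le\hat s_c(f+2T\delta),
\label{res2}
\end{equation}
where $\delta=O(\nu L^{-1+1/d}\log L)$. With $G_B$ replaced by
$w_B(h,\tau_B)$, it gives the exact $Z_\tau$ of any prescribed IS at the same
cost.}

\section{Models and Length of a Quench}
\label{sec:models}
\noindent
Our main example is the EA model,
\begin{equation}
{\cal H}=\sum_{(ij)}\bigl(|J_{ij}|-J_{ij}\sigma_i\sigma_j\bigr),
\qquad\sigma_i=\pm1,
\end{equation}
with independent nearest-neighbor couplings, either $\pm1$ or Gaussian.
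Results 1 and 2 are useful only if a site cannot move too often, and we now
show that this is the case.

Consider first any model whose terms are taken from a finite set. This
includes the $\pm1$ EA model and multi-spin models such as the plaquette
models. Every downhill move then releases at least some $\Delta>0$, and the
quantities $W_i=\sum_{X\ni i}\max H_X$ are at most some $W$. We use a
weighted energy, a device from the theory of majority dynamics
\cite{Mor,GH,TT}. Fix a site $o$, let $t_i$ be the lattice distance from $o$
to $i$, and put
\begin{equation}
\omega_i=e^{-\kappa t_i},\quad \omega_X=\max_{i\in X}\omega_i,\quad
E=\sum_X\omega_XH_X ,
\label{lyap}
\end{equation}
with $e^{\kappa r}=1+\Delta/(2W)$. For $i\in X$ we have
$\omega_i\le\omega_X\le e^{\kappa r}\omega_i$. A downhill move at $i$
therefore changes $E$ by at most
\[
\omega_i\bigl[-\Delta+(e^{\kappa r}-1)W\bigr]=-\omega_i\Delta/2 .
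\]
Since $0\le E\le\sum_i\omega_iW_i\le W(1+2/\kappa)^d$, we obtain
\begin{equation}
\nu\le\frac{2W}{\Delta}\Bigl(1+\frac2\kappa\Bigr)^d ,
\label{nu}
\end{equation}
uniformly in $L$ and in the couplings.

For Gaussian couplings there is no smallest $\Delta$. Call a site \emph{good}
if all its downhill moves release at least $\Delta$ and $W_i\le W$. Taking
$\Delta$ small and $W$ large, the probability $\theta$ that a site is bad can
be made as small as we wish. Sites on the same sublattice are independent, so
$n$ given sites are all bad with probability at most $\theta^{n/2}$.

In (\ref{lyap}) let $t_i$ now be the least number of good sites on a path
from $o$ to $i$, ends included. At a good site the previous estimate holds.
At a bad site $\omega_X=\omega_i$ for all $X\ni i$, so a downhill move does
not raise $E$. For good $o$ it follows that
\begin{equation}
\nu_o\le\frac{2e^\kappa}{\Delta}\sum_i\omega_iW_i .
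\label{good}
\end{equation}
If $i$ is at distance $n$ from $o$ and $t_i\le n/2$, some self-avoiding path
of $n$ sites starting at $o$ has at least $n/2$ bad sites. This has
probability at most $(4d\,\theta^{1/4})^n$. For small $\theta$ every moment
of $\omega_i$ thus decays exponentially with $n$. By the Minkowski and
Cauchy--Schwarz inequalities, all moments of the right side of (\ref{good})
are bounded uniformly in $L$.

If $o$ is bad, let ${\cal C}$ be its cluster of bad sites. As long as the
neighbors of ${\cal C}$ do not move, the cluster cannot visit a state twice.
Hence $\nu_o\le2^{|{\cal C}|}(1+\sum_j\nu_j)$, where $j$ runs over these
neighbors, which are good and lie within distance $|{\cal C}|$ of $o$.
Counting connected sets, $|{\cal C}|=n$ has probability at most
$(C\sqrt\theta)^n$. Given $k$, we choose $\theta$ so small that this decay
overcomes the factor $4^{kn}$. The same two inequalities then give, for the
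disorder average,
\begin{equation}
\overline{\nu_o^{\,k}}\le C_k\qquad\hbox{for every }k .
\label{moments}
\end{equation}
In particular $\overline{\epsilon_\ell}=O(\log\ell/\ell)$. By Markov's
inequality and a union bound, $\nu\le N^{o(1)}$ with probability tending to
one.

For the lower bounds we need two auxiliary models. Each site carries a pair
$(a_i,b_i)$. The variable $a_i$ either takes one of eight values, and the
site is then \emph{alive}, or equals $\dagger$, and the site is \emph{dead}.
The variable $b_i$ takes the values $0,\dots,M-1$. A move either changes
$b_i$, or kills or revives the site. Each nearest-neighbor bond carries a
constraint, that is, a list of permitted pairs of living values. Up to an
additive constant the energy is the sum of the following terms.
\begin{itemize}
\item A bond costs $3$ if exactly one end is dead, $6$ if both ends are alive
and violate the constraint, and $0$ otherwise.
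\item A dead site has energy $-3(2d-1)$.
\item A site with $b_i\ne0$ costs $1$ if it is dead (model I), or if it is
alive (model II).
\end{itemize}
Killing a site that has $k$ bonds of non-zero cost changes the energy by
$3(1-2k)$, up to a correction of at most $1$. It is uphill for $k=0$. For
$k\ge1$ it releases at least $2$, and so takes precedence over every change
of a $b_j$. Reviving a site that has a dead neighbor is uphill.

\section{Results and Discussion}
\label{sec:res}
\noindent
We begin with the cost of measuring frequencies of whole IS in the EA model.
Following Newman and Stein \cite{NS}, we look for small clusters that can
never move. For $\pm1$ couplings, a unit hypercube with all its bonds
satisfied is such a cluster, since each spin has at least $d$ satisfied bonds
out of $2d$. For Gaussian couplings one can take a satisfied bond with
$1<|J|<2$ whose adjacent bonds are weaker than $1/(2d)$.

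With probability tending to one, a sample has room for $cN$ disjoint clusters
of this kind, with $c>0$, each having two frozen orientations. Given all the
other spins, either orientation has Boltzmann probability at least some
$\vartheta(T)>0$. A configuration in the valley of $\tau$ must avoid, in each
cluster, an orientation that differs from $\tau$. Therefore
\begin{equation}
p_\tau\le(1-\vartheta)^{cN}\qquad\hbox{for all }\tau .
\end{equation}
At every $T>0$, a subexponential number of quenches finds no IS twice, with
probability tending to one. The frequency estimate then returns
$\log N_{\rm run}/N\to0$, although $s_1\ge-c\log(1-\vartheta)>0$.

Compare this with Result 1. We always have $x\ge N_{\rm run}$, so the choice
$N_{\rm run}=\ell q^v$ makes $\eta=O(1/\ell)$. By (\ref{nu}) and
(\ref{moments}) the total error is then
\begin{equation}
O(\log\ell/\ell)+O(\log N/N),
\end{equation}
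with a number of quenches that does not depend on $N$. For Gaussian couplings
the bound holds on average over the disorder. A quench makes $O(N)$ moves and
takes time $O(N\log N)$ with a priority queue. Apart from equilibration, the
cost at fixed accuracy is almost linear in $N$.

For terms taken from a finite set, different places in one sample can replace
different runs, because $K\le e^{Cv}$. Take $N_{\rm run}=1$ and $v$ equal to
a small multiple of $\log N$. Then (\ref{eta}) gives $\eta\le N^{-1/2}$ for
large $N$, and
\begin{equation}
\bigl\langle|\hat f(\tau)-f_\tau|\bigr\rangle
=T\cdot O\!\left(\frac{\log\log N}{(\log N)^{1/d}}\right).
\end{equation}
A single equilibrium IS thus reveals the Boltzmann weight of its own valley,
to leading exponential order. This holds for each realization of the
couplings, also in a spin-glass phase.

Result 2 gives the rising branch in time $\exp O(L^{d-1}\log L)$ for terms
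from a finite set. For the Gaussian EA model the time is
$\exp(L^{d-1+o(1)})$, with probability tending to one. In both cases the
error vanishes as a power of $L$. One may ask whether the curve away from
equilibrium can be had as cheaply as the equilibrium point. The auxiliary
models show that in general it cannot.

Suppose first that the constraints have no solution. Unless all sites are
dead, some living site then has a bond of non-zero cost. The descent
therefore kills the whole lattice before it changes any $b_i$, and no site is
revived afterwards. In model I all the $b_i$ then go to zero and there is a
single IS. In model II they keep their initial values, and at $\beta=0$ there
are $M^N$ valleys of equal weight.

Suppose instead that there is a solution $a^*$. From a configuration
$(a^*,b)$ no site is ever killed. In model I each of these $M^N$
configurations is an IS, of weight at least $(9M)^{-N}$ at $\beta=0$. In
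model II they all descend to $(a^*,0)$, whose weight is at least $9^{-N}$.
With $c_m=m\log9/|m-1|$ we find, at $\beta=0$,
\begin{equation}
\begin{array}{l|cc}
 &\hbox{no solution}&\hbox{a solution}\\ \hline
\hbox{I},\ m<1&s_m=0&s_m\ge\log M-c_m\\
\hbox{II},\ m>1&s_m=\log M&s_m\le c_m
\end{array}
\label{table}
\end{equation}
At finite $\beta$ each $p_\tau$ changes by a factor between $e^{-C\beta N}$
and $e^{C\beta N}$, with $C$ independent of $M$. This shifts $s_m$ by at most
$C\beta m/|m-1|$. For $M$ large enough the two cases therefore differ by more
than $2$.

It remains to encode a hard problem in the constraints. Take a 3-SAT formula
with $n$ clauses, and represent each of the $3n$ occurrences of a variable by
a bit. We use layers that are $(d-1)$-dimensional grids of side
$u=O(n^{1/(d-1)})$, stacked along the last axis. In the first layer, the
occurrences of each variable lie consecutively along a path through the grid
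and are constrained to be equal.

Any permutation of such a grid can be written, in polynomial time, as $O(u)$
rounds of exchanges on disjoint edges \cite{ACG}. We devote one layer to each
round. A site stores an incoming bit, equal to the outgoing bit of the site
below it. It also stores an outgoing bit, equal to the incoming bit of its
partner in the exchange, or to its own if it has no partner.

The permutation is chosen so that in the last layer the three occurrences in
each clause are consecutive along the path. The middle site holds copies of
all three bits, which must satisfy the clause. Three bits per site suffice,
and conditions on one site can be absorbed into a bond. Padding with
unconstrained sites, we obtain a lattice with $L^{d-1}=O(n)$ whose
constraints have a solution exactly when the formula is satisfiable.

The exponential time hypothesis, in the form given in \cite{IPZ}, states that
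for some $c>0$ no algorithm decides 3-SAT with $n$ clauses in time $2^{cn}$.
Together with (\ref{table}) it gives the following.

\medskip\noindent
{\bf Result 3.} {\it Fix $d\ge2$, $\beta\ge0$ and $m\ge0$ with $m\neq1$.
There is a family of nearest-neighbor models, with terms from a finite set,
for which computing $s_m$ to within $1$ is NP-hard. Under the exponential
time hypothesis it cannot be done in time $\exp o(L^{d-1})$.}
\medskip

By (\ref{legendre}), an approximation of the form (\ref{res2}) with small
$\delta$ yields $s_m$. The exponent in Result 2 is therefore optimal up to
the factor $\log L$. The randomized form of the hypothesis gives the same
conclusion for randomized algorithms. Access to equilibrium configurations
does not remove the obstacle, since at $\beta=0$ they cost nothing.

The same models test the patch hypothesis without any assumption from
complexity theory. Remove all constraints, so that the model is translation
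invariant and has solutions, and take $\beta=0$. Except with exponentially
small probability, the initial configuration contains two adjacent dead
sites. Neither can be revived, so the descent again kills the whole lattice
before changing any $b_i$. As $N\to\infty$ the distribution of a patch thus
tends to the one found when there is no solution.

For every $\ell$ and every $m>0$, the R\'enyi entropy per site of a patch
tends to the value in the first column of (\ref{table}). The true $s_m$ obeys
the bound in the second column, which is incompatible with that value once
$\log M>c_m$. For lattice IS the hypothesis is therefore true at $m=1$, by
(\ref{bracket}), and false in general at every other $m>0$. This does not
contradict the agreement found for a particular liquid in \cite{JJKO}. It
shows that such agreement at $m\ne1$ depends on properties of the model
beyond the finite range of its interactions.

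\section{Conclusions}
\label{sec:con}
\noindent
In a short-range lattice model, all that a region needs to know about the
rest of a quench fits in a record of the size of its surface, up to a
logarithm. This reduces the cost of the FEIS approach from exponential in the
volume to almost linear at the equilibrium point, given equilibrium
configurations. For the whole rising branch the cost becomes exponential in
the surface, again up to a logarithm, and in the worst case it cannot be
lowered further under the exponential time hypothesis. Patch estimators
themselves are not new. What is added here is the proof that they measure the
free energies of the valleys, the algorithm for rare valleys, and the lower
bounds.

The results have definite limits. They use the geometry of the lattice, and
bring no gain for the fully connected models studied in \cite{FEIS} or, as
they stand, for particles in the continuum. Result 1 needs equilibrium
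configurations, which may be expensive at low temperature. Its cost grows as
$q^{\ell^d}$ with the patch size, so the a priori bounds are asymptotic
guarantees, and at small $\ell$ the measurable bracket (\ref{bracket}) is the
sharper test. The falling branch of the density of valleys is not treated.
Our valleys are those of Stillinger and Weber, and should not be identified
with pure states \cite{BM}.

Result 3 concerns specially built couplings. It would be interesting to know
whether, for typical samples of the EA model, the whole curve $s_c(f,T)$ can
be computed in polynomial time.

\end{document}
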